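\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\hf}{\tfrac12}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\AJ}{\mathrm{AJ}}

\begin{document}

\begin{center}
{\Large\bf Discrete torsion on resolved heterotic $\boldsymbol{\Z_2\times\Z_2}$ orbifolds:\\[1ex]
no five--branes, but a cubic obstruction}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\subsection*{\centering Abstract}

This paper determines how generalised discrete torsion is encoded in line bundle resolutions of the heterotic $T^6/\Z_2\times\Z_2$ orbifold that are anomaly free at each fixed point. The gauge shifts, Wilson lines and triangulations are arbitrary. Such a resolution assigns a torsion phase to each of the 64 fixed points, and this assignment is a polynomial of degree at most three. If its cubic part vanishes, exactly one of the $2^{19}$ generalised discrete torsions makes all blowup modes physical. Otherwise none does, and the eight cubic coefficients measure half--integral periods of the $H$--flux. NS5--branes arise in neither case. In particular, the mixed anomaly of the known torsional gauged linear sigma model, previously attributed to NS5--branes, is cancelled by massive multiplets with constant FI--terms. For an $SO(10)$ orbifold the resolvable torsions are classified. A background is exhibited that obeys flux quantisation, the Bianchi identities and the tree--level Donaldson--Uhlenbeck--Yau equations, but has no orbifold limit.

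\tableofcontents

\section{Introduction}

Heterotic orbifolds can be quantised exactly, but they sit at special points of moduli space. Smooth Calabi--Yau spaces with bundles cover much more of it, but are mostly studied in effective field theory. Blowups connect the two. Twisted states acquire expectation values, singularities are replaced by exceptional divisors, and the shifted momenta of these states become line bundle vectors~\cite{MSSM,GN}.

This dictionary has no obvious entry for discrete torsion~\cite{Vafa,VW}. The $T^6/\Z_2\times\Z_2$ orbifold admits the Vafa--Witten phase as well as phases that involve torus translations~\cite{Sharpe,Mirage}. Boyle Smith and Tachikawa~\cite{BST} showed that there are nineteen independent phases and computed the local torsion that they induce at each fixed point. Arbitrary pointwise assignments, as proposed in~\cite{GK}, are inconsistent~\cite{ALP}. In the heterotic string many phases can be traded for lattice shifts of the gauge embedding, which gives the brother models of~\cite{Mirage}. Blowing down a resolution therefore involves finding the right brother model~\cite{MSSM}.

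Faraggi, Groot Nibbelink and Hurtado Heredia~\cite{FGH} studied the Vafa--Witten phase with $(0,2)$ gauged linear sigma models (GLSMs), for the standard gauge shifts without Wilson lines. Their compact torsional model has a mixed gauge anomaly. They cancelled it with logarithmic Fayet--Iliopoulos (FI) terms and concluded that discrete torsion turns into NS5--branes on the exceptional cycles. They left open both an independent check of this conclusion and the treatment of the generalised phases. The latter underlie the spinor--vector duality, which on resolutions has been studied for $T^4/\Z_2\times S^1$~\cite{SV} and is listed as outstanding in four dimensions in~\cite{SVreview}.

\subsection{Main objectives and results}

The aim of this paper is to treat all nineteen phases at once and to decide when five--branes or flux are needed. Fix any modular invariant gauge embedding of either supersymmetric heterotic string and any projective resolution $X$. Attach line bundle vectors $Q_{1,\beta\gamma}$, $Q_{2,\alpha\gamma}$, $Q_{3,\alpha\beta}$ to the 48 fixed tori, where $\alpha,\beta,\gamma\in\mathbb F_2^2$. Assume that they cancel the anomalies of the local GLSM at each fixed point; this is condition~\eqref{adm} below. Define
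\begin{equation}\label{T}
\cT(\alpha,\beta,\gamma)=(Q_{2,\alpha0}-Q_{2,00})\cdot(Q_{1,\beta\gamma}-Q_{1,0\gamma})\mod 1~.
\end{equation}
The following results are derived.
\begin{enumerate}
\item[{\bf A}] $\cT$ is trilinear with values in $\{0,\hf\}$. A generalised discrete torsion for which all 48 blowup modes are physical exists if and only if $\cT=0$. It is then unique and is given by an explicit formula.
\item[{\bf B}] The five--brane class $W=c_2(X)-c_2(\mathcal V)$ always vanishes in $H^4(X,\Z)$. As an algebraic cycle it satisfies $2W=0$. Its Abel--Jacobi invariant has periods $\cT$, and $W$ is rationally equivalent to zero if and only if $\cT=0$. A non--zero $\cT$ forces half--integral $H$--flux.
\item[{\bf C}] Both cases occur. For an $SO(10)$ orbifold with Wilson lines, exactly $2^7$ of the $2^{19}$ torsions are resolvable in this way, and they include spinor--vector dual pairs. The same gauge embedding has a background with $\cT\neq0$ that also solves the tree--level Donaldson--Uhlenbeck--Yau (DUY) equations.
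\item[{\bf D}] The torsional GLSM of~\cite{FGH} has an anomaly free completion with constant FI--terms and the same vacuum geometry and bundle.
\end{enumerate}
Results B and D replace the NS5--brane picture of~\cite{FGH}. Results A and C extend its treatment of one phase to the generalised ones, and uncover a consistency condition that the Bianchi identities miss.

Several ideas come from earlier work. Fractional Chern--Simons invariants were found for flat bundles in~\cite{GKLM} and for a non--flat bundle in~\cite{AGLW}. Their relation to the Abel--Jacobi map is well known, see e.g.~\cite{Clemens}. Cancelling GLSM anomalies with monads for trivial line bundles is due to Isra\"el, Melnikov and Proto~\cite{IMP,Proto}; result D uses a fully massive version of their device.

\subsection{Paper organisation}

Sections~\ref{orb} and~\ref{geo} collect the required facts about the orbifold and its resolutions. Section~\ref{tor} derives result A and Section~\ref{five} result B. The $SO(10)$ models are constructed in Section~\ref{so10} and the GLSM in Section~\ref{glsm}. Three geometrical computations are placed in Appendix~\ref{app}.

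\section{Properties of $\boldsymbol{\Z_2\times\Z_2}$ orbifolds with generalised torsion}\label{orb}

\subsection{Space group and gauge embedding}

The six--torus is the product of three two--tori $T^2_i=\mathbb C/\LL_i$, where $\LL_i$ has basis $\ell_{2i-1},\ell_{2i}$. Throughout, $i,j,k$ denote distinct planes. The twist $\theta_i$ fixes the $i$--th plane and reflects the other two. The abelianisation of the space group $S$ is $K=\mathbb F_2^8$. It is written additively, with generators $\theta_1,\theta_2,\ell_1,\dots,\ell_6$ and with $\theta_3=\theta_1+\theta_2$. The twist vectors of the generators are
\begin{equation}
v_{\theta_1}=(0,\hf,-\hf)~,\qquad v_{\theta_2}=(-\hf,0,\hf)~,\qquad v_\ell=0~.
\end{equation}

Let $\Lambda_{16}$ be the $E_8\times E_8$ or the $Spin(32)/\Z_2$ lattice. A gauge embedding assigns a vector $V_g$ to each generator; the $V_\ell$ are the Wilson lines. The modular invariance conditions are~\cite{Mirage}
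\begin{equation}\label{mod}
2V_g\in\Lambda_{16}~,\qquad V_g\cdot V_h-v_g\cdot v_h\in\Z~.
\end{equation}
For a general $g\in K$, the vectors $V_g$ and $v_g$ are the sums over the generators that occur in $g$.

The 64 fixed points are labelled by $f=(f_1,f_2,f_3)=(\alpha,\beta,\gamma)$ with $f_i\in\LL_i/2\LL_i$. The 48 fixed tori are labelled by $r,s$. Three of them pass through $f$, one from each twisted sector, and their constructing elements have the classes
\begin{equation}\label{gr}
g_{1,\beta\gamma}=\theta_1+\beta+\gamma~,\qquad g_{2,\alpha\gamma}=\theta_2+\alpha+\gamma~,\qquad g_{3,\alpha\beta}=\theta_3+\alpha+\beta~.
\end{equation}
These add up to zero in $K$. Two distinct tori are called adjacent if they share a fixed point.

\subsection{Generalised discrete torsion phases}

A generalised discrete torsion is a phase $e^{2\pi i\,\varepsilon(g,h)}$, where $\varepsilon$ is an alternating bilinear form on $K$ with values in $\hf\Z/\Z$~\cite{Mirage}. At the fixed point $f$ it induces the local torsion
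\begin{equation}\label{teps}
t_\varepsilon(f)=\varepsilon(g_{1,\beta\gamma},g_{2,\alpha\gamma})
=\varepsilon(\theta_1,\theta_2)+\sum_i\varepsilon(\theta_i,f_i)+\sum_{i<j}\varepsilon(f_i,f_j)~.
\end{equation}
This contains $1+6+12=19$ independent phases, the first being the Vafa--Witten phase. According to~\cite{BST},
\begin{equation}\label{H2S}
H^2(S,U(1))=U(1)^3\times\Z_2^{19}~,
\end{equation}
where the identity component is the untwisted $B$--field and the components are labelled by these nineteen phases. Torsions with the same nineteen phases are identified below.

\subsection{Projection conditions for blowup modes}

A non--oscillator massless state on the torus $r$ in sector $i$ has a left--moving momentum $Q_r\in V_{g_r}+\Lambda_{16}$ with $Q_r^2=\frac32$. Its right--moving momentum is $p_1=(0,\hf,\hf)$, $p_2=(\hf,0,\hf)$ or $p_3=(\hf,\hf,0)$. Put
\begin{equation}\label{phi}
\varphi_r(h)=Q_r\cdot V_h-p_i\cdot v_h-\hf\big(V_{g_r}\cdot V_h-v_{g_r}\cdot v_h\big)~.
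\end{equation}
The state is physical if and only if~\cite{Mirage}
\begin{equation}\label{proj}
\varphi_r(h)+\varepsilon(g_r,h)\equiv0
\end{equation}
for all $h$ in the centraliser of the constructing element. Here and below $\equiv$ means equality modulo one. The centraliser is generated by the constructing element, the translations along $r$ and one rotation about a fixed point on $r$. By~\eqref{gr}, its image in $K$ is spanned by $g_r$ and the $g_s$ with $s$ adjacent to $r$.

\section{Geometries and line bundles on the resolutions}\label{geo}

\subsection{Resolved geometry}

Let $X$ be a projective crepant resolution, obtained by choosing one of the four toric triangulations at each fixed point~\cite{MSSM,Taming}. It is simply connected with Hodge numbers $(51,3)$~\cite{DW}, so $\Pic(X)=H^2(X,\Z)$ is free. The groups $H^3(X,\Z)$ and $H^4(X,\Z)$ are free as well, see Appendix~\ref{free}.

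There are three maps $\varpi_i:X\to\PP^1_i=T^2_i/\pm1$ with fibre classes $R_i$. The four branch points on $\PP^1_i$ are called special. For $r$ in sector $i$, the exceptional divisor $E_r$ is a smooth rational surface. It is fibred over $\PP^1_i$ with generic fibre $\PP^1$, and it lies over special points of the other two lines. Two exceptional divisors can only meet if the tori are adjacent. In every triangulation each special fibre of $E_r$ contains at least one curve $E_r\cap E_s$. This curve has multiplicity one in the fibre, because the local coordinate on $\PP^1_i$ is
\begin{equation}\label{toric}
z_i^2=y_i^2\,x_jx_k~,
\end{equation}
where $x_j$ and $x_k$ are the homogeneous coordinates of the exceptional divisors and $y_i$ is that of the ordinary divisor $D_i$.

The complement of the exceptional divisors has fundamental group $S$, and a small loop around $E_s$ has class $g_s$. A character $\chi:K\to\hf\Z/\Z$ therefore defines a double cover of $X$ branched along the $E_s$ with $\chi(g_s)=\hf$. A branch divisor is divisible by two, so
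\begin{equation}\label{int}
m_s\equiv\chi(g_s)\ \text{ for all } s\qquad\Longrightarrow\qquad\sum_s m_sE_s\in\Pic(X)~.
\end{equation}

\subsection{Admissible line bundle backgrounds}

Vectors $Q_r\in V_{g_r}+\Lambda_{16}$ define a line bundle background $\mathcal V$ with flux
\begin{equation}
F=-\sum_rQ_r\,E_r~.
\end{equation}
By~\eqref{int} and the self--duality of $\Lambda_{16}$ it is properly quantised: $F\in\Pic(X)\otimes\Lambda_{16}$. The background is called \emph{admissible} if
\begin{equation}\label{adm}
Q_r^2=\tfrac32\quad\text{for all } r~,\qquad Q_r\cdot Q_s=\tfrac14\quad\text{for adjacent } r,s~.
\end{equation}
These are the anomaly conditions of the local resolution GLSM at each fixed point~\cite{GN,FGH}. They imply the integrated Bianchi identities in every triangulation~\cite{Taming}. The simplest solution, used in~\cite{FGH}, takes the same vector
\begin{equation}\label{Q0}
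Q^0_i=(p_i,0^{13})-e_{3+i}
\end{equation}
on all tori of sector $i$, where $e_I$ are the unit vectors. Its flux is denoted by $F^0$.

\subsection{The five--brane cycle}

Since $\Lambda_{16}$ is even, $c_2(\mathcal V)=-\hf F\cdot F$ is a quadratic polynomial in $\Pic(X)$ with integer coefficients. It therefore defines an element of the Chow group $\CH^2(X)$ of curves modulo rational equivalence. Appendix~\ref{c2} shows that $c_2(X)=-\hf F^0\cdot F^0$ in this group. Hence
\begin{equation}\label{W}
W=c_2(X)-c_2(\mathcal V)=\hf\big(F\cdot F-F^0\cdot F^0\big)\in\CH^2(X)~.
\end{equation}
The image of $W$ in $H^4(X,\Z)$ is the class that NS5--branes would have to wrap.

\section{The discrete torsion of a resolution}\label{tor}

\subsection{Local torsion phases}

It is convenient to combine a background with the reference~\eqref{Q0}. Let $\circ$ be the product on the even lattice $\Lambda_{16}\oplus\Lambda_{16}$, taken with a minus sign on the second summand. For $r$ in sector $i$ set
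\begin{equation}
\hat Q_r=(Q_r\,;Q^0_i)~,\qquad \hat V_g=(V_g\,;v_g,0^{13})~,\qquad\lambda_r=\hat Q_r-\hat V_{g_r}~.
\end{equation}
Then $\lambda_r$ and $2\hat V_g$ are lattice vectors, and~\eqref{mod} says that $\hat V_g\circ\hat V_h\in\Z$. Admissibility says that $\hat Q_r\circ\hat Q_s=0$ whenever $r$ and $s$ are equal or adjacent. The phase~\eqref{phi} becomes
\begin{equation}
\varphi_r(h)=\lambda_r\circ\hat V_h+\hf\,\hat V_{g_r}\circ\hat V_h~.
\end{equation}
This lies in $\hf\Z$ and is linear in $\hat V_h$, so modulo one $\varphi_r$ is a character of $K$. Expanding $\hat Q_r\circ\hat Q_s$ and using that the lattice is even gives
\begin{equation}\label{sym}
\varphi_r(g_s)+\varphi_s(g_r)\equiv\hat Q_r\circ\hat Q_s~,\qquad\varphi_r(g_r)\equiv\hf\,\hat Q_r\circ\hat Q_r=0~.
\end{equation}

Consider the three tori through a fixed point $f$. Their classes add up to zero and $\varphi_r(g_r)\equiv0$, so $\varphi_r$ takes the same value on the other two. By~\eqref{sym} and admissibility, $\varphi_r(g_s)\equiv\varphi_s(g_r)$. All six phases at $f$ thus coincide. Their common value
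\begin{equation}\label{t}
t(f)\equiv\varphi_{1,\beta\gamma}(\theta_2+\alpha+\gamma)\equiv\varphi_{2,\alpha\gamma}(\theta_3+\alpha+\beta)\equiv\varphi_{3,\alpha\beta}(\theta_1+\beta+\gamma)
\end{equation}
is the local torsion of the resolution.

The three expressions show that $t$ is affine in each of $\alpha$, $\beta$ and $\gamma$ separately. It consequently has a unique expansion
\begin{equation}\label{exp}
t(f)=t_0+\sum_it_i(f_i)+\sum_{i<j}t_{ij}(f_i,f_j)+\cT(\alpha,\beta,\gamma)
\end{equation}
into constant, linear, bilinear and trilinear terms. These have $1+6+12+8$ coefficients.

The trilinear term is the alternating sum of $t$ over the cube $\{0,\alpha\}\times\{0,\beta\}\times\{0,\gamma\}$. Use the first expression in~\eqref{t}. The difference in the $\alpha$--direction is $\varphi_r(\alpha)=Q_r\cdot V_\alpha-\hf V_{g_r}\cdot V_\alpha$. The vectors $V_{g_r}$ cancel in the remaining alternating sum, which leaves
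\begin{equation}\label{TA}
\cT(\alpha,\beta,\gamma)\equiv V_\alpha\cdot\big(Q_{1,\beta\gamma}-Q_{1,0\gamma}-Q_{1,\beta0}+Q_{1,00}\big)~.
\end{equation}
The bracket is a lattice vector, so $V_\alpha$ may be replaced by $Q_{2,\alpha0}-Q_{2,00}$. This difference is orthogonal to $Q_{1,\beta0}$ and $Q_{1,00}$ by~\eqref{adm}, and~\eqref{T} follows.

\subsection{Blowdown criterion}

By the description of the centraliser below~\eqref{proj}, the mode $Q_r$ is physical precisely when $t=t_\varepsilon$ at the four fixed points on $r$. All 48 modes are therefore physical if and only if $t=t_\varepsilon$ everywhere. Comparing~\eqref{teps} with~\eqref{exp} establishes result A: \emph{a torsion with this property exists if and only if $\cT=0$, and then its nineteen phases are}
\begin{equation}\label{sol}
\varepsilon(\theta_1,\theta_2)=t_0~,\qquad\varepsilon(\theta_i,f_i)=t_i(f_i)~,\qquad\varepsilon(f_i,f_j)=t_{ij}(f_i,f_j)~.
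\end{equation}
Formula~\eqref{T} does not involve the vectors $V_g$. Passing to a brother model therefore cannot remove a non--zero $\cT$.

Only congruences entered this argument, and~\eqref{sym} shows that they are necessary. Any 48 vectors $Q_r\in V_{g_r}+\Lambda_{16}$ of length squared $\frac32$ thus belong to a common orbifold spectrum if and only if $Q_r\cdot Q_s\equiv\frac14$ for adjacent tori and $\cT=0$.

\subsection{Pairs related by the Vafa--Witten phase}\label{VWpairs}

If $Q_r$ is admissible, then so is $-Q_r$. This replacement shifts $t$ by
\begin{equation}
-2Q_{1,\beta\gamma}\cdot V_{g_{2,\alpha\gamma}}\equiv-2V_{g_{1,\beta\gamma}}\cdot V_{g_{2,\alpha\gamma}}\equiv-2v_{\theta_1}\cdot v_{\theta_2}=\hf~.
\end{equation}
It flips the Vafa--Witten phase and leaves the other eighteen phases, $\cT$ and $W$ unchanged. The sign flip used in~\cite{FGH} thus works for all gauge shifts and Wilson lines, and it cannot change the five--brane content.

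\section{Five--branes and $\boldsymbol H$--flux}\label{five}

\subsection{Localisation on the exceptional divisors}

Fix any torsion $\varepsilon$. By~\eqref{sym} one can choose numbers $m_{rs}\in\hf\Z$ such that, for all $r$ and $s$,
\begin{equation}\label{m}
m_{rs}\equiv\varphi_r(g_s)+\varepsilon(g_r,g_s)~,\qquad m_{rs}+m_{sr}=\hat Q_r\circ\hat Q_s~.
\end{equation}
In particular $m_{rr}=0$, and $m_{rs}=-m_{sr}$ for adjacent tori. For fixed $r$ the right--hand side of the congruence is a character evaluated on $g_s$. By~\eqref{int}, $M_r=\sum_sm_{rs}E_s$ is then a line bundle, and~\eqref{W} becomes
\begin{equation}\label{loc}
W=\hf\sum_{r,s}(\hat Q_r\circ\hat Q_s)\,E_rE_s=\sum_rE_r\,M_r~.
\end{equation}
Both~\eqref{W} and the last expression are integral polynomials in the free group $\Pic(X)$. Their equality over $\mathbb Q$ therefore implies their equality in $\CH^2(X)$, with no loss of torsion.

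So $W$ is the sum of the restrictions $M_r|_{E_r}$, regarded as curves in $X$. Twice such a restriction is represented by
\begin{equation}
Z_r=\sum_{s\ \text{adjacent to}\ r}2m_{rs}\,[E_r\cap E_s]~,\qquad\sum_rZ_r=0~.
\end{equation}
The second equation is an identity of cycles and follows from $m_{rs}=-m_{sr}$.

\subsection{Absence of five--branes}

The cycle $Z_r$ lies in fibres of $E_r\to\PP^1_i$. Hence $M_r$ has degree zero on the generic fibre, and $M_r|_{E_r}$ is represented by a divisor $Y_r$ that also lies in fibres. There is then a rational function $\rho_r$ on $\PP^1_i$ whose pullback to $E_r$ obeys
\begin{equation}\label{rho}
2Y_r-Z_r=\mathrm{div}\,\rho_r~.
\end{equation}
Summing over $r$ gives
\begin{equation}\label{2W}
W=\sum_rY_r~,\qquad 2\sum_rY_r=\sum_r\mathrm{div}\,\rho_r~.
\end{equation}
Thus $2W=0$ in $\CH^2(X)$. Since $H^4(X,\Z)$ is free, the cohomology class of $W$ vanishes. \emph{No admissible background contains NS5--branes.}

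More is true if $\cT=0$. Take $\varepsilon$ as in~\eqref{sol}. Then $m_{rs}\equiv0$ for adjacent tori, and these $m_{rs}$ can be set to zero. This gives $Z_r=0$. The Picard group of the rational surface $E_r$ is free, so $M_r|_{E_r}$ is trivial and $W=0$ in $\CH^2(X)$.

\subsection{The Abel--Jacobi invariant}

Now let $\cT$ be arbitrary and take $\varepsilon=0$. Write $\sum_rY_r=\partial\mathcal C$ for an integral three--chain $\mathcal C$. The Abel--Jacobi invariant $\AJ(W)$ is the functional $\Omega\mapsto\int_{\mathcal C}\Omega$ on $H^{3,0}\oplus H^{2,1}$, taken modulo periods. It is an element of $H_3(X,\R)/H_3(X,\Z)$ that depends only on the class of $W$ in $\CH^2(X)$~\cite{Voisin}. Its intersection with an integral three--cycle $N$ is defined modulo one and is called its period on $N$.

Choose a one--chain $\sigma_r$ on $\PP^1_i$ bounded by the divisor of $\rho_r$. Let $\Theta_r\subset E_r$ be its preimage and $\Theta=\sum_r\Theta_r$. By~\eqref{2W}, $2\mathcal C-\Theta$ is an integral cycle.

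The chains $\Theta_r$ do not contribute to the integrals. Indeed $H^3(E_r)=0$, so by Hodge theory $\Omega|_{E_r}$ is the differential of a $(2,0)$--form, and such a form vanishes on the curves that bound $\Theta_r$. It follows that $\AJ(W)=\hf[2\mathcal C-\Theta]$. For a cycle $N$ that avoids the curves in~\eqref{2W}, the number $\mathcal C\cdot N$ is an integer, so
\begin{equation}\label{AJN}
\AJ(W)\cdot N\equiv\hf\,\Theta\cdot N~.
\end{equation}

Appendix~\ref{cycles} constructs a basis of $H_3(X,\Z)$ from cycles $N(\alpha,\beta,\gamma)$. Each is the image of the product of a circle in $T^2_1$ and a two--cycle $\Sigma$ in the K3 fibre of $\varpi_1$. They have three properties:
\begin{enumerate}
\item The circle avoids the special points, so $N$ misses the exceptional divisors of sectors 2 and 3.
\item The image of the circle in $\PP^1_1$ bounds a disc that contains exactly the special points $0$ and $\alpha$.
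\item $\Sigma$ has odd intersection with the fibre of $E_{1,\beta'\gamma'}$ exactly when $\beta'\in\{0,\beta\}$ and $\gamma'\in\{0,\gamma\}$.
\end{enumerate}
A small displacement of the circle makes $N$ avoid the curves in~\eqref{2W}.

Modulo two, only the four tori in property 3 contribute to $\Theta\cdot N$. Each contributes the sum of the orders of $\rho_r$ inside the disc. These orders follow from~\eqref{rho}. At an ordinary point the order is even. At the special point corresponding to $f$, compare the coefficients of a curve $E_r\cap E_s$, which has multiplicity one. The order there equals $2m_{rs}$, and hence $2t(f)$, modulo two. Therefore
\begin{equation}\label{main}
\AJ(W)\cdot N(\alpha,\beta,\gamma)\equiv\sum_{f\in\{0,\alpha\}\times\{0,\beta\}\times\{0,\gamma\}}t(f)\equiv\cT(\alpha,\beta,\gamma)~.
\end{equation}
In particular $W\neq0$ whenever $\cT\neq0$. Combined with the previous results this gives
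\begin{equation}
\cT=0\iff W=0\text{ in }\CH^2(X)\iff\AJ(W)=0\iff\text{a blowdown orbifold exists}~.
\end{equation}

Equation~\eqref{main} has a simple reading. By~\eqref{TA}, $\cT\equiv V_\alpha\cdot\int_\Sigma F$. This is the Wilson line along the circle times the flux through $\Sigma$, which is the abelian Chern--Simons invariant of $N$.

\subsection{Half--integral flux}

Equip $TX$ and the line bundles with Hermitian metrics and their Chern connections. The Chern--Weil form of $W$ is exact, so it equals $dd^c\omega$ for a real $(1,1)$--form $\omega$. The comparison of differential characters with algebraic cycles~\cite{GS} states that the Chern--Simons character of $W$ is then
\begin{equation}
N\ \mapsto\ \int_Nd^c\omega+\AJ(W)\cdot N\mod1~,
\end{equation}
up to a sign convention that is irrelevant for two--torsion.

Normalise $H$ so that $dH=dd^c\omega$. Flux quantisation requires that $\int_NH$ equals this character modulo one~\cite{Witten}. The closed form $H-d^c\omega$ therefore has the periods
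\begin{equation}
\int_{N(\alpha,\beta,\gamma)}(H-d^c\omega)\equiv\cT(\alpha,\beta,\gamma)~.
\end{equation}
This completes result B.

Supersymmetry demands $H=d^cJ$ for a suitably normalised Hermitian form $J$~\cite{Strominger}. In that case $d^c(J-\omega)$ is closed, and hence exact by the $\partial\bar\partial$--lemma. For $\cT\neq0$, the Strominger equations with Chern connections thus have no solution with quantised flux on this manifold and bundle.

The same invariant restricts GLSMs. Suppose that $X$ is a smooth complete intersection in a toric variety and that the bundle is built from monads. The Whitney formula then expresses $W$ as the anomaly matrix contracted with the divisor classes of the gaugings. An anomaly free model of this kind requires $\cT=0$, in line with the vanishing theorem of~\cite{AGLW}.

\section{Resolutions of an $\boldsymbol{SO(10)}$ orbifold}\label{so10}

Take the $E_8\times E_8$ string with the standard shifts $V_{\theta_i}=(v_{\theta_i},0^{13})$ and the Wilson lines
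\begin{equation}\label{WL}
V_{\ell_1}=V_{\ell_3}=V_{\ell_5}=e_8~,\qquad V_{\ell_2}=V_{\ell_4}=V_{\ell_6}=0~.
\end{equation}
This obeys~\eqref{mod} and leaves $SO(10)\times U(1)^3\times E_8$ unbroken. Let $n_i\in\{0,1\}$ be the component of $f_i$ along $\ell_{2i-1}$.

All vectors below lie in the first $E_8$ and depend only on the $n_i$. They can be pictured on the twelve edges of the cube $\{0,1\}^3$, where sector $i$ corresponds to the edges in direction $i$. Such a vector lies in $V_{g_r}+\Lambda_{16}$ if two conditions hold:
\begin{enumerate}
\item Its non--integer entries are half--odd and occupy either the positions $j,k$ or the other six positions.
\item The sum of its entries is $n_j+n_k$ modulo two.
\end{enumerate}

\subsection{Classification of the resolvable torsions}

Let $\mu$ be any function from the vertices of the cube to $\{0,1\}$. At each vertex define the signs $\xi=(-1)^\mu$ and $\xi_i=\xi\,(-1)^{n_j+n_k}$. On an edge in direction $i$ set
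\begin{equation}\label{family}
Q_r=\begin{cases}
\hf(\xi_je_j+\xi_ke_k)+e_{3+i} & \text{if $\mu$ differs at the two ends},\\[1ex]
-\hf\xi_ie_i+\hf(e_4+e_5+e_6+e_7-\xi e_8)-e_{3+i} & \text{if $\mu$ agrees at the two ends}.
\end{cases}
\end{equation}
In each case the signs that appear are the same at both ends, so $Q_r$ is well defined. The first line is a weight in the vector representation of $SO(10)$ and the second a weight in a spinor representation.

The entries sum to $1+\hf(\xi_j+\xi_k)$ and $1-\hf(\xi_i+\xi)$, respectively. Both equal $n_j+n_k$ modulo two, so the vectors lie in the right cosets. All have length squared $\frac32$. At a common vertex the products are
\begin{equation}
\text{vector--vector: }\tfrac14~,\qquad\text{vector--spinor: }-\tfrac14+\hf~,\qquad\text{spinor--spinor: }\tfrac54-\hf-\hf~.
\end{equation}
The background is therefore admissible for every $\mu$.

To find its local torsion, insert $V_h=V_{\theta_2}+(n_1+n_3)e_8$ in~\eqref{phi} for an edge in direction 1. The combination $2(Q_r\cdot V_h-p_1\cdot v_{\theta_2})$ equals $\hf(\xi_3-1)$ for a vector and $\hf(\xi_1-1)-\xi(n_1+n_3)$ for a spinor. Both equal $\mu+n_1+n_2$ modulo two. Hence
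\begin{equation}
2t=\mu+n_1+n_2+(n_1+n_3)(n_2+n_3)\mod2~.
\end{equation}
As $\mu$ varies, $t$ runs through all $2^8$ functions on the cube. If $\mu$ equals one at an odd number of vertices, then $\cT\neq0$. The other $2^7$ choices realise every torsion whose non--zero phases involve only the twists and $\ell_1,\ell_3,\ell_5$.

No further torsion can be resolved. If one of the remaining twelve phases is switched on, then~\eqref{teps} gives $\varepsilon(g_r,\ell_{2i})=\hf$ for some torus $r$ in some sector $i$. But $\varphi_r(\ell_{2i})=0$ by~\eqref{WL}, so~\eqref{proj} removes every candidate blowup mode on $r$. \emph{Exactly $2^7$ of the $2^{19}$ torsions of this orbifold have an admissible resolution.}

Switching the phase $\varepsilon(\theta_i,\ell_{2i-1})$ adds $n_i$ to $\mu$. By~\eqref{family} this exchanges spinorial and vectorial blowup modes on all sixteen tori of sector $i$. Both members of such a spinor--vector dual pair are resolved on the same manifold. The DUY equations have not been imposed on this family.

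\subsection{A background without an orbifold limit}

\begin{table}[t]
\[
\begin{array}{|c||rrr|rrrrr||c|}
\hline
 & \multicolumn{8}{c||}{2Q_r} & w_r\\ \hline\hline
Q_{1,00} & 0&-1&-1& 2&0&0&0&0 & 2\\
Q_{1,10} & 1&0&0& -1&1&1&1&-1 & 5\\
Q_{1,01} & 1&0&0& 1&-1&-1&-1&-1 & 3\\
Q_{1,11} & -1&0&0& -1&-1&-1&1&-1 & 4\\ \hline
Q_{2,00} & -1&0&-1& 0&0&2&0&0 & 2\\
Q_{2,10} & 0&1&0& 1&1&1&1&1 & 3\\
Q_{2,01} & 0&1&0& -1&-1&-1&-1&1 & 2\\
Q_{2,11} & 0&-1&0& -1&-1&-1&-1&1 & 1\\ \hline
Q_{3,00} & -1&-1&0& 0&0&0&-2&0 & 2\\
Q_{3,10} & 0&0&1& 1&1&-1&-1&1 & 4\\
Q_{3,01} & 0&0&1& -1&-1&1&1&1 & 1\\
Q_{3,11} & 0&0&-1& -1&-1&1&1&1 & 1\\ \hline
\end{array}
\]
\caption{\label{tab} An admissible background with $\cT\neq0$. The labels are $Q_{1,n_2n_3}$, $Q_{2,n_1n_3}$ and $Q_{3,n_1n_2}$, so each row applies to four fixed tori. The weights $w_r$ solve the DUY equations.}
\end{table}

The obstruction is also independent of the DUY equations. The vectors in Table~\ref{tab} obey the two coset conditions. Each row has length squared six, and at each of the eight vertices the three rows have pairwise product one. The background is thus admissible. Formula~\eqref{T} gives
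\begin{equation}
\cT(\ell_1,\ell_3,\ell_5)\equiv\tfrac14\,(1,1,1,1,1,-1,1,1)\cdot(-2,0,0,-2,0,0,2,0)\equiv\hf~.
\end{equation}

The tree--level DUY equations read $\sum_r\mathrm{vol}(E_r)\,Q_r=0$. Adding up the columns of the table shows that $\sum_rw_rQ_r=0$. It remains to find a K\"ahler class with volumes proportional to the $w_r$. Take
\begin{equation}
J=\sum_ia_iR_i-\delta\sum_rb_rE_r~,\qquad\mathrm{vol}(E_r)=2\delta\,a_ib_r+O(\delta^2)~,
\end{equation}
where $r$ is in sector $i$ and $R_iE_r^2=-2$ was used.

Choose generic $a_i>0$. Then, at each fixed point, none of the three numbers $b_r=w_r/a_i$ is the sum of the other two. These numbers select a triangulation at every fixed point~\cite{FGH}, and $J$ is K\"ahler on that resolution for small $\delta$. The implicit function theorem corrects the $b_r$ at order $\delta$ so that $\mathrm{vol}(E_r)=2\delta w_r$ exactly.

This background satisfies flux quantisation, the Bianchi identity in integral cohomology and the tree--level DUY equations. Nevertheless no choice of torsion or brother model contains its blowup modes, and it carries half--integral flux. This completes result C.

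\section{An anomaly free GLSM for the torsional orbifold}\label{glsm}

By Section~\ref{VWpairs}, the background $-Q^0_i$ resolves the standard orbifold with Vafa--Witten torsion and has $W=0$. This section shows how the same conclusion arises in the GLSM of~\cite{FGH}.

\subsection{The anomalous model}

\begin{table}[t]
\[
\begin{array}{|c||c|c|c||c|c|}
\hline
\text{Superfield} & \text{Type} & \text{Scalar} & \text{R--charge} & R_i & E_j\\ \hline\hline
\Phi_{ix} & \text{chiral} & z_{ix} & 0 & 1/2 & \delta_{x1}/2\\
\Phi'_j & \text{chiral} & x_j & 0 & 0 & -1\\
\Gamma_i,\Gamma_i' & \text{Fermi} & & 1 & -1 & 0\\
\Lambda_{ix} & \text{Fermi} & & 0 & 1/2 & -\delta_{x1}/2\\
\Lambda'_j & \text{Fermi} & & 0 & 0 & 1\\
\Psi_i,\Psi_i' & \text{chiral} & y_i,y_i' & 1 & -1 & 0\\ \hline\hline
\Lambda^a_{ij} & \text{Fermi} & & 0 & 1/2 & 0\\
\Lambda^b_{ij} & \text{Fermi} & & 0 & 0 & -1\\
\Psi_{ij} & \text{chiral} & y_{ij} & 1 & -1/2 & 1\\
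\Phi_0 & \text{chiral} & z_0 & 0 & 1 & -2\\
\Gamma_0 & \text{Fermi} & & 1 & -1 & 2\\ \hline
\end{array}
\]
\caption{\label{charges} The upper block is the torsional model of~\cite{FGH} and the lower block its completion. Here $x=1,\dots,4$ and $j\neq i$. Charges that are not displayed vanish, except that $\Phi_0$ and $\Gamma_0$ carry the stated charges under all six gaugings. Neutral Fermi multiplets are omitted.}
\end{table}

The minimal resolution model has three torus gaugings $R_i$ and three exceptional gaugings $E_j$, with FI--parameters $a_i$ and $b_j$. Its charged fields form the upper block of Table~\ref{charges}. With $\Pi_i=\Phi'_j\Phi'_k$ and $\kappa_i\neq0,1$, the superpotential is
\begin{align}
P=\sum_i\Big[&\Gamma_i\big(\kappa_i\Pi_i\Phi_{i1}^2+\Phi_{i2}^2+\Phi_{i3}^2\big)+\Gamma_i'\big(\Pi_i\Phi_{i1}^2+\Phi_{i2}^2+\Phi_{i4}^2\big)\nonumber\\
&+2\Psi_i\big(\kappa_i\Phi_{i1}\Lambda_{i1}+\Phi_{i2}\Lambda_{i2}+\Phi_{i3}\Lambda_{i3}\big)+2\Psi_i'\big(\Phi_{i1}\Lambda_{i1}+\Phi_{i2}\Lambda_{i2}+\Phi_{i4}\Lambda_{i4}\big)\Big]~.
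\end{align}
It is invariant under the fermionic gauge transformations
\begin{equation}
\delta\Lambda_{i1}=\hf\Pi_i\Phi_{i1}\Xi_i~,\quad\delta\Lambda_{ix}=\hf\Phi_{ix}\Xi_i\ \ (x\neq1)~,\quad\delta\Gamma_i=-\Psi_i\Xi_i~,\quad\delta\Gamma_i'=-\Psi_i'\Xi_i~.
\end{equation}
In~\cite{FGH} there are also couplings to $\Lambda'_j$. They turn the sum of line bundles into an extension and affect none of the anomalies, so they are set to zero here.

The anomaly matrix $\mathcal A$ is the sum of the products of charges over the Fermi multiplets minus that over the chiral multiplets. Its only non--zero entries are
\begin{equation}\label{anom}
\mathcal A(R_i,E_j)=\hf\cdot\big(-\hf\big)-\hf\cdot\hf=-\hf~,\qquad j\neq i~.
\end{equation}

\subsection{Cancellation by massive multiplets}

Add the lower block of Table~\ref{charges}, with one set $\Lambda^a_{ij},\Lambda^b_{ij},\Psi_{ij}$ for each of the six ordered pairs. Introduce the couplings and fermionic gaugings
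\begin{equation}
\Delta P=\sum_{i\neq j}\Psi_{ij}\big(\Phi'_j\Lambda^a_{ij}-\Phi_{i2}\Lambda^b_{ij}\big)+\Gamma_0\Phi_0~,\qquad
\delta\Lambda^a_{ij}=\Phi_{i2}\,\Xi_{ij}~,\qquad\delta\Lambda^b_{ij}=\Phi'_j\,\Xi_{ij}~.
\end{equation}
The superpotential $\Delta P$ is invariant under all bosonic and fermionic gauge transformations.

Each set contributes $\frac14-\frac14=0$ to $\mathcal A(R_i,R_i)$ and $1-1=0$ to $\mathcal A(E_j,E_j)$. It contributes $+\hf$ to $\mathcal A(R_i,E_j)$, which cancels~\eqref{anom}. The spectator pair $\Phi_0,\Gamma_0$, of the kind used in~\cite{DK}, does not contribute to $\mathcal A$. It restores the vanishing of the total charge of the chiral multiplets and of the Fermi multiplets. The total charge of the $\Phi$'s and $\Gamma$'s together remains zero. The Weyl and R--symmetry conditions of~\cite{FGH} therefore hold as well.

\subsubsection*{Vacuum geometry and bundle}

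Assume $a_i>0$ and $a_i>2b_j$, which covers the orbifold phase and all full resolution phases. The F--term of $\Gamma_0$ sets $z_0=0$. The D--term equations then read
\begin{align}
\sum_x|z_{ix}|^2&=a_i+2|y_i|^2+2|y_i'|^2+\sum_{j\neq i}|y_{ij}|^2~,\\
|x_j|^2&=-b_j+\sum_{i\neq j}\big(\hf|z_{i1}|^2+|y_{ij}|^2\big)~.
\end{align}
Suppose that $z_{i2}=z_{i3}=z_{i4}=0$. Then $|z_{i1}|^2\geq a_i$, and so $|x_j|^2\geq\hf a_i-b_j>0$ for both $j\neq i$. This contradicts the F--term of $\Gamma_i$, so these three coordinates never vanish together. The F--terms of $\Gamma_i$ and $\Gamma'_i$ now have two consequences.

First, $z_{i2}$ and $x_j$ have no common zero, since that would force $z_{i3}=z_{i4}=0$. Hence $y_{ij}=0$, and the complex defined by the new fields,
\begin{equation}
0\to\mathcal O\xrightarrow{\ (z_{i2},\,x_j)\ }\mathcal O(\Lambda^a_{ij})\oplus\mathcal O(\Lambda^b_{ij})\xrightarrow{\ (x_j,\,-z_{i2})\ }\mathcal O(\Lambda^a_{ij})\otimes\mathcal O(\Lambda^b_{ij})\to0~,
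\end{equation}
is exact at every point. The new multiplets are massive on the whole vacuum manifold. Without the gauging $\Xi_{ij}$ one free fermion would remain, as in~\cite{IMP,Proto}.

Second, at most one of $z_{i2},z_{i3},z_{i4}$ vanishes, because $\kappa_i\neq0,1$. The matrix that couples $\Psi_i,\Psi_i'$ to the $\Lambda_{ix}$ thus has rank two, and $y_i=y_i'=0$. The gauging $\Xi_i$ acts non--trivially everywhere, so the $i$--th monad has a line bundle as its cohomology. Its determinant shows that it has charge zero under $R_i$ and $-\hf$ under $E_j$ and $E_k$. Together with the $\Lambda'_j$ this is exactly the background $-Q^0_i$.

The completed model is anomaly free, has constant FI--terms, and describes the same geometry and bundle as before. This is result D. The anomaly~\eqref{anom} corresponds to the curves $z_{i2}=x_j=0$, which are empty. The FI--term $\log\Phi'_j$ of~\cite{FGH} is singular at $x_j=0$, whereas the multiplets that replace it stay massive there through $z_{i2}$.

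\section{Conclusions}

On an admissible resolution of $T^6/\Z_2\times\Z_2$, discrete torsion is carried entirely by the line bundle vectors. They define a local torsion at each fixed point, and the terms of degree at most two in this function are the nineteen phases of the orbifold. None of these phases produces five--branes or fractional flux. None survives as a torsion $B$--field either, since $H^3(X,\Z)$ is free.

The eight cubic coefficients have no counterpart among the orbifold phases. They are the periods of the Abel--Jacobi invariant of $c_2(X)-c_2(\mathcal V)$. Table~\ref{tab} shows that they can be non--zero when the usual tree--level conditions are all met. The condition $\cT=0$ should therefore be checked separately in the construction of resolution models with Wilson lines in all three tori.

\subsubsection*{Outlook}

The flux computation assumed~\eqref{adm}. It would be useful to extend it to solutions of the Bianchi identities that rely on a particular triangulation, such as those of~\cite{MSSM}. The resolvable torsions were classified for one gauge embedding only, and it is open whether some embedding allows all $2^{19}$. It is also open whether $\cT=0$ always suffices for an anomaly free GLSM. Finally, worldsheet instantons and the infrared limit of the GLSM were not studied here.

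\appendix

\section{Geometry of the resolutions}\label{app}

\subsection{Second Chern class}\label{c2}

Let $E$ be the sum of all exceptional divisors and $E^{(i)}$ the sum of those in sector $i$. In the toric model of a fixed point, the one--forms with logarithmic poles along all toric divisors are freely generated by the $dz_i/z_i$. Among these generators only $dz_i/z_i$ has a residue along $D_i$. The bundle $\Omega_X(\log E)$ is therefore freely generated by the forms $y_i\,dz_i/z_i$.

By~\eqref{toric}, the square of such a generator is $dz_i^2/(x_jx_k)$, and $dz_i^2$ is globally defined. Hence
\begin{equation}
\Omega_X(\log E)\cong L_1\oplus L_2\oplus L_3~,\qquad L_i=\hf\big(E^{(j)}+E^{(k)}\big)~.
\end{equation}
The residue sequence $0\to\Omega_X\to\Omega_X(\log E)\to\bigoplus_r\mathcal O_{E_r}\to0$ and the disjointness of the divisors within one sector give
\begin{equation}
c(TX)=\prod_i\big(1-L_i\big)\big(1+E^{(i)}\big)
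\end{equation}
in the Chow ring. The six classes $-L_i$ and $E^{(i)}$ are the components of $F^0$, and they sum to zero. Their second elementary symmetric polynomial is therefore $-\hf F^0\cdot F^0$.

\subsection{Absence of torsion in the cohomology}\label{free}

The torsion subgroups of $H^3(X,\Z)$, $H_2(X,\Z)$ and $H^4(X,\Z)$ are all isomorphic to the group of components of $H^2(X,U(1))$. It suffices to show that this last group is trivial.

The complement $U=X\setminus E$ is a free quotient by $S$ of $\R^6$ minus planes of codimension four. That space is two--connected, so $H^2(U,U(1))=H^2(S,U(1))$.

Let $\zeta\in H^2(X,U(1))$. A commuting pair $(g_r,h)$ is represented in $U$ by the normal circle bundle of $E_r$ over a loop. This torus bounds a solid torus in $X$, so $\zeta$ vanishes on it. All local torsions of $\zeta|_U$ are thus zero. By~\eqref{teps} and~\eqref{H2S}, $\zeta|_U$ lies in the identity component $U(1)^3$.

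After subtracting real multiples of the $R_i$, the class $\zeta$ restricts to zero on $U$. It then comes from $H^2(X,U;U(1))\cong H_4(E;U(1))=U(1)^{48}$, which is connected. Hence $H^2(X,U(1))$ is connected.

\subsection{A basis of three--cycles}\label{cycles}

Let $\mathrm{Km}$ be the Kummer surface that resolves $(T^2_2\times T^2_3)/\theta_1$, with exceptional curves $P_{\beta\gamma}$. Away from the four special fibres of $\varpi_1$, the manifold $X$ is the free quotient by $\theta_2$ of the product of $\mathrm{Km}$ with $T^2_1$ minus its fixed points.

Take primitive vectors $c_i\in\LL_i$ whose classes modulo two are $\alpha,\beta,\gamma$. Let $\pi_*$ be the map from the two--cycles of $T^2_2\times T^2_3$ to those of $\mathrm{Km}$. It doubles intersection numbers, and its image is orthogonal to the $P_{\beta\gamma}$. The class
\begin{equation}
\Sigma=\hf\Big(\pi_*[c_2\times c_3]+P_{00}+P_{\beta0}+P_{0\gamma}+P_{\beta\gamma}\Big)
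\end{equation}
is integral~\cite{BHPV}. It has intersection $-1$ with these four curves and zero with the other twelve.

Let $C\subset T^2_1$ be a straight circle in the class $c_1$ that avoids the fixed points. The cycle $N$ is the image of $C\times\Sigma$ in $X$. The circle $C$ and its mirror image bound an annulus that contains the fixed points $0$ and $c_1/2$. The quotient of this annulus is the disc used in Section~\ref{five}.

The twist $\theta_2$ reverses the classes $c_1$ and $\pi_*[c_2\times c_3]$ and preserves the $P_{\beta\gamma}$. For two such cycles this gives
\begin{equation}
N\cdot N'=\pm(c_1\cdot c_1')\big(\Sigma\cdot\Sigma'-\Sigma\cdot\theta_2\Sigma'\big)=\pm\prod_i(c_i\cdot c_i')~,
\end{equation}
where $c_i\cdot c_i'$ is the intersection number on $T^2_i$. When each $c_i$ runs through a basis of $\LL_i$, the resulting eight cycles have a unimodular intersection matrix. Since $H_3(X,\Z)$ is free of rank eight, they form a basis.

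\end{document}
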